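\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{caution}[theorem]{Caution}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Ho}{\mathrm{Ho}\,}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Twp}{\mathrm{Tw}_{\mathrm{perf}}}
\newcommand{\Dp}{D_{\mathrm{perf}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
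\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bx}{\mathbf x}
\newcommand{\sv}[1]{\langle #1\rangle}

\begin{document}

\title{Twisted complexes as a dg-enhancement of perfect complexes without good covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei proved that twisted perfect complexes enhance the derived category of perfect complexes on a ringed space, assuming a p-good cover and a condition on quasi-coherent sheaves. We let the cover vary and remove both assumptions. Twisted perfect complexes give a dg-enhancement on every paracompact ringed space, Hausdorff or not, whose structure sheaf has no higher direct images along the diagonals. This condition is automatic for Hausdorff spaces, and it is necessary if the enhancement is to persist on small open sets. For a quasi-compact quasi-separated scheme, the enhancement holds if and only if the diagonal is affine. With hypercovers in place of open covers, it holds on every ringed space.
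\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{INTRODUCTION}

A \emph{dg-enhancement} of a triangulated category $\mathcal C$ is a pre-triangulated dg-category $\mathcal B$ with an exact equivalence $\Ho\mathcal B\to\mathcal C$. For the derived category $\Dp(X)$ of perfect complexes on a ringed space $X$, the twisted complexes of Toledo and Tong \cite{TT} are a natural candidate. A twisted perfect complex on an open cover $\cU=\{U_i\}$ consists of strictly perfect complexes $E_i$ on $U_i$, maps $a_{ij}:E_j\to E_i$ on $U_{ij}$, and higher homotopies $a_{i_0\dots i_k}$, subject to the Maurer--Cartan equation $\delta a+a\cdot a=0$. These objects form a dg-category $\Twp(X,\cU)$.

The main theorem of Wei \cite[Section 3.4]{Wei} says that the sheafification functor
\[
\cS:\Ho\Twp(X,\cU)\to \Dp(X)
\]
is an equivalence under two assumptions, for $X$ paracompact and locally ringed and $\cU$ locally finite. First, $\cU$ is \emph{p-good}: on each finite intersection, quasi-coherent sheaves have no higher cohomology and perfect complexes of quasi-coherent sheaves have strictly perfect resolutions. Second, $X$ satisfies the \emph{perfect-equivalent condition} $\Dp(\mathrm{Qcoh}(X))\simeq\Dp(X)$. Without the second assumption he obtains an equivalence with $\Dp(\mathrm{Qcoh}(X))$. He also suggests, without pursuing it, taking the direct limit over all covers. We denote this limit by $\Twp(X)$ (Definition \ref{def:limit}) and ask when it enhances $\Dp(X)$.

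Here is an informal description of the difficulty. The obstruction to constructing $a_{i_0\dots i_p}$ comes from the higher cohomology of $\cO_X$ on $U_{i_0\dots i_p}$. It vanishes near each point of this intersection. But a refinement does not let us shrink the intersection at will. It only lets us shrink each $U_{i_k}$, around a point of its own. So the relevant local invariant belongs to a \emph{tuple} of points. For $\bx=(x_0,\dots,x_p)$ put
\[
\cN(\bx)=\{V_0\cap\dots\cap V_p : V_k\text{ is an open neighborhood of }x_k\}.
\]

\begin{definition}\label{def:diag}
A ringed space $X$ has \emph{acyclic diagonals} if
\[
\varinjlim_{W\in\cN(\bx)}H^q(W,\cO_X)=0
\]
for all $q\ge1$ and all nonempty finite tuples $\bx$ of points. Equivalently, $R^q\Delta_*\cO_X=0$ for $q\geq 1$ and every diagonal map $\Delta:X\to X^{p+1}$ into a topological product.
\end{definition}

Every Hausdorff ringed space has acyclic diagonals. Indeed, either $\cN(\bx)$ contains the empty set, or it is the neighborhood system of one point.

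We call a space \emph{paracompact} if every open cover has a locally finite open refinement. No separation axiom is included, so quasi-compact spaces are paracompact. Our main result is the following.

\begin{theorem}[See Theorem \ref{thm:main} below]\label{intro:main}
If $X$ is a paracompact ringed space with acyclic diagonals, then
\[
\cS:\Ho\Twp(X)\to\Dp(X)
\]
is an equivalence. In particular this holds for every sheaf of commutative rings on every paracompact Hausdorff space.
\end{theorem}

There is no assumption on quasi-coherent sheaves, on dimension, or on the global amplitude of the complexes. The theorem covers spaces on which no single cover works (Example \ref{ex:torus}). Paracompactness cannot be omitted (Example \ref{ex:schroer}), and the other hypothesis is exact in the following sense.

\begin{theorem}[See Theorem \ref{thm:converse} below]\label{intro:converse}
Suppose that every finite subset of $X$ has arbitrarily small paracompact open neighborhoods, as happens for all schemes. Then $\cS$ is an equivalence on every paracompact open subset of $X$ if and only if $X$ has acyclic diagonals.
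\end{theorem}

For quasi-compact quasi-separated schemes we do not need to pass to open subsets.

\begin{theorem}[See Theorem \ref{thm:schemes} below]\label{intro:schemes}
For a quasi-compact quasi-separated scheme $X$, the functor $\cS:\Ho\Twp(X)\to\Dp(X)$ is an equivalence if and only if the diagonal of $X$ is affine. If the diagonal is not affine, some perfect complex has no twisted resolution on any open cover.
\end{theorem}

So the enhancement by open covers fails in general, even for smooth surfaces that are not separated. The failure disappears if one may also cover the intersections. Let $\Twp^h(X)$ be the corresponding limit over hypercovers.

\begin{theorem}[See Theorem \ref{thm:hyper} below]\label{intro:hyper}
For every ringed space $X$, the functor $\cS:\Ho\Twp^h(X)\to\Dp(X)$ is an equivalence.
\end{theorem}

The proof of Theorem \ref{intro:main} has three parts. We first treat a fixed cover on whose intersections $\cO_X$ is acyclic, using a left adjoint of the twisting functor. Next we apply that case to presheaves, which identifies twisted perfect complexes on an \emph{arbitrary} cover with perfect complexes of presheaves. Finally we prove a gluing theorem for presheaves of spaces (Theorem \ref{thm:gluing}) and apply it to the space of local resolutions of a perfect complex. The gluing theorem is the main new ingredient. It replaces the usual shrinking of covers, which is not available without separation axioms.

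\begin{remark}[Earlier work]
Block, Holstein and Wei \cite{BHW} identify twisted complexes with a homotopy limit. In their Section 4.5 they use hypercovers to obtain a stack of twisted perfect complexes, on hereditarily paracompact spaces with a basis of p-good open sets. Glass, Miller, Tradler and Zeinalian \cite{GMTZ} study the limit over covers on complex manifolds. Gao and Varolgunes \cite{GV} treat covers of schemes with affine finite intersections.

The closest precursor of the Hausdorff case of Theorem \ref{intro:main} is due to Bressler, Gorokhovsky, Nest and Tsygan \cite[Lemma 2.2.1]{BGNT}. They sketch a construction of twisted resolutions on paracompact spaces in which different components of $a$ may need different covers. To have a single cover, they assume that the complex is locally strictly perfect as a complex of presheaves. Proposition \ref{prop:ess} shows that this can always be arranged, up to quasi-isomorphism, under the hypotheses of Theorem \ref{intro:main}.

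Several methods are borrowed. The induction in Section \ref{sec:acyclic} is that of O'Brian, Toledo and Tong \cite[Proposition 1.2.3]{OTT}, also used in \cite{Wei}. Resolutions by extension by zero occur in \cite{LS}. Theorem \ref{thm:gluing} is a nonabelian, non-Hausdorff relative of Godement's comparison theorem \cite[II.5.10]{God}, and the use of tuples of points is modelled on Artin's joins \cite{Art}. Theorem \ref{intro:schemes} parallels Totaro's result that the resolution property forces an affine diagonal \cite{Tot}. Theorem \ref{intro:hyper} is an analogue of Verdier's hypercovering theorem \cite[Expos\'e V]{SGA4}, and its proof uses a variant of Friedlander's rigid hypercovers \cite{Fri}.
\end{remark}

Section \ref{sec:review} recalls twisted complexes and defines the limit over covers. Section \ref{sec:enh} proves Theorems \ref{intro:main} and \ref{intro:converse}. Section \ref{sec:schemes} contains the application to schemes, and Section \ref{sec:hyper} treats arbitrary ringed spaces.

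\section{A REVIEW OF TWISTED COMPLEXES}\label{sec:review}

\subsection{Perfect complexes}

Throughout, $X$ is a topological space with a sheaf $\cO=\cO_X$ of commutative rings. It need not be locally ringed. We write $\Sh(X)$ for the dg-category of complexes of $\cO$-modules, and $K(X)$ and $D(X)$ for the homotopy and derived categories. An open set $W$ is \emph{acyclic} if $H^q(W,\cO)=0$ for all $q\geq1$.

A complex is \emph{strictly perfect} if it is bounded and its terms are direct summands of finite free modules. It is \emph{perfect} if it is locally isomorphic, in the derived category, to a strictly perfect complex. Every complex has a K-injective resolution $I$ \cite{Spa}. The restriction of $I$ to an open set $W$ is K-injective, so $H^m\Hom^\bullet_W(E,I)=\Hom_{D(W)}(E,I[m])$ for every complex $E$ on $W$.

\begin{lemma}\label{lem:compare}
Let $E$ and $F$ be strictly perfect complexes on an open set $U$. For open $W\subset U$ consider
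\begin{equation}\label{eq:KD}
\Hom_{K(W)}(E,F[m])\to\Hom_{D(W)}(E,F[m]).
\end{equation}
\begin{enumerate}
\item There is an $m_0$ such that both groups vanish for all $W$ and all $m<m_0$.
\item Let $\cN$ be a nonempty family of open subsets of $U$, closed under finite intersections, with $\varinjlim_{W\in\cN}H^q(W,\cO)=0$ for $q\ge1$. Then \eqref{eq:KD} becomes bijective in the direct limit over $\cN$.
\item For such an $\cN$, an isomorphism $E\to F$ in $D(U)$ is the class of a homotopy equivalence on some $W\in\cN$. A quasi-isomorphism $E\to F$ is a homotopy equivalence on some $W\in\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Brutal truncations give distinguished triangles in every $K(W)$. By the five lemma and passage to direct summands, (1) and (2) reduce to $E=F=\cO$. In that case the right side is $H^m(W,\cO)$. The left side is $H^0(W,\cO)$ for $m=0$ and is zero otherwise. This proves (1) and (2). For (3), use (2) to lift the isomorphism and its inverse, and to compare the two composites with the identities.
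\end{proof}

We shall use three families $\cN$: a single acyclic open set, the neighborhoods of a point, and the small members of $\cN(\bx)$ when $X$ has acyclic diagonals.

\subsection{Covers, hypercovers and sign conventions}

The formulas for twisted complexes involve only face maps, so they make sense on hypercovers. Let $K$ be a semi-simplicial set, that is, a sequence of sets $K_p$ with face maps $d_k$. For $\sigma\in K_p$, let $\sigma_k$ be its $k$th vertex and let $\sigma[k,l]$ be the face on the vertices $k,\dots,l$. For $p\geq1$, a \emph{$p$-boundary} is a tuple $\beta=(\tau_0,\dots,\tau_p)$ of $(p-1)$-simplices with $d_k\tau_l=d_{l-1}\tau_k$ for $k<l$; there is no condition when $p=1$. There is one $0$-boundary, the empty tuple. Each $\sigma\in K_p$ has a boundary $\partial\sigma=(d_0\sigma,\dots,d_p\sigma)$.

\begin{definition}
A \emph{hypercover} $\cU$ of $X$ is a semi-simplicial set $K$ together with open sets $U_\sigma$ such that, for every boundary $\beta$,
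\[
\bigcup_{\partial\sigma=\beta}U_\sigma=U_\beta:=\bigcap_{\tau\in\beta}U_\tau .
\]
For the empty boundary, $U_\beta=X$. A \emph{refinement} $\rho:\cU'\to\cU$ is a semi-simplicial map with $U'_\sigma\subset U_{\rho\sigma}$. We allow $\cU'$ to be a hypercover of an open subset of $X$.
\end{definition}

An open cover $\{U_i\}$ is regarded as the hypercover whose $p$-simplices are all tuples $(i_0,\dots,i_p)$, with open sets $U_{i_0\dots i_p}$.

Given graded $\cO$-modules $E_v$ and $F_v$ on $U_v$ for each vertex $v$, put
\[
C^n(\cU,\Hom(E,F))=\prod_{p\ge0}\ \prod_{\sigma\in K_p}\Hom^{n-p}_{U_\sigma}(E_{\sigma_p},F_{\sigma_0}).
\]
We call $p$ the \v{C}ech degree and $n$ the total degree. We write $u^p$ for the part of $u$ of \v{C}ech degree $p$, and $|u|$ for the total degree. If $u$ has \v{C}ech degree $p$ and total degree $p+q$, and $w$ has \v{C}ech degree $r$, then as in \cite{Wei}
\begin{equation}\label{eq:signs}
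(u\cdot w)_\sigma=(-1)^{qr}u_{\sigma[0,p]}\,w_{\sigma[p,p+r]},\qquad
(\delta u)_\sigma=\sum_{k=1}^{p}(-1)^ku_{d_k\sigma}.
\end{equation}
The product is associative, $\delta^2=0$, and $\delta(u\cdot w)=\delta u\cdot w+(-1)^{|u|}u\cdot\delta w$.

\subsection{The definition of twisted complexes}

\begin{definition}
A \emph{twisted complex} on $\cU$ is a pair $\cE=(E,a)$ with $a\in C^1(\cU,\Hom(E,E))$ and $\delta a+a\cdot a=0$. This equation makes each $(E_v,a_v)$ a complex and each $a_e:E_{e_1}\to E_{e_0}$, for $e\in K_1$, a chain map. We require every $a_e$ to be a homotopy equivalence on $U_e$. We call $\cE$ \emph{perfect} if all $(E_v,a_v)$ are strictly perfect.

The complex of morphisms from $(E,a)$ to $(F,c)$ is $C^\bullet(\cU,\Hom(E,F))$, with differential
\[
d\phi=\delta\phi+c\cdot\phi-(-1)^{|\phi|}\phi\cdot a.
\]
This defines dg-categories $\Twp(X,\cU)\subset\Tw(X,\cU)$. A \emph{weak equivalence} is a closed morphism $\phi$ of degree $0$ such that every $\phi_v$ is a quasi-isomorphism.
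\end{definition}

For an open cover, the Maurer--Cartan equation gives homotopies $a_{ij}a_{jk}\simeq a_{ik}$. Hence our condition on edges is equivalent to the non-degeneracy condition $a_{ii}\simeq\mathrm{id}$ of \cite{Wei}.

Both categories are pre-triangulated. Let $s:E\to E[1]$ be the tautological map of degree $-1$, viewed as a cochain of \v{C}ech degree $0$. The shift of $(E,a)$ and the cone of a closed degree zero morphism $\phi:(E,a)\to(F,c)$ are
\[
(E[1],\,-s\cdot a\cdot s^{-1})\qquad\text{and}\qquad
\left(E[1]\oplus F,\ \begin{pmatrix}-s\cdot a\cdot s^{-1}&0\\ \phi\cdot s^{-1}&c\end{pmatrix}\right).
\]
The edge maps of the cone are homotopy equivalences by the five lemma in $K(U_e)$.

The \emph{twisting functor} $\cT:\Sh(X)\to\Tw(X,\cU)$ sends a complex $P$ to $(P|_{U_v},\,d_P+\iota)$, where $\iota_e=\mathrm{id}$ on every edge. It sends a map to the cochain of \v{C}ech degree $0$ formed by its restrictions. A refinement $\rho$ gives a dg-functor $\rho^*$, which commutes with $\cT$.

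\subsection{The limit over open covers}

A \emph{sieve} is a nonempty set of open subsets of $X$ closed under passing to open subsets. It is \emph{covering} if its union is $X$. A family of open sets \emph{generates} the sieve of all open subsets of its members. We write $\sv W$ for the sieve generated by one open set $W$.

We regard a covering sieve as an open cover indexed by itself. The intersection of two covering sieves is covering, so restriction gives a directed system of dg-categories.

\begin{definition}\label{def:limit}
We put $\Twp(X)=\varinjlim_{\cR}\Twp(X,\cR)$, where $\cR$ runs over the covering sieves.
\end{definition}

This dg-category is pre-triangulated. All components of an object, or of a morphism, are defined on one cover. Sieves serve only to avoid choices of refinement maps: by Proposition \ref{prop:presheaf}, a cover and the sieve it generates give quasi-equivalent categories. On a paracompact space, locally finite covers therefore suffice.

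\section{TWISTED COMPLEXES AND THE DG-ENHANCEMENT}\label{sec:enh}

\subsection{The sheafification functor}

We build the sheafification from direct sums and extensions by zero. In this form it works on any hypercover.

\begin{proposition}\label{prop:adjoint}
The dg-functor $\cT$ has a left adjoint $\cL:\Tw(X,\cU)\to\Sh(X)$. The unit $\eta:\cE\to\cT\cL\cE$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $\cE=(E,a)$, let $j_\sigma:U_\sigma\to X$ be the inclusion, and put
\[
L^n=\bigoplus_{p\geq0}\bigoplus_{\sigma\in K_p}j_{\sigma!}\bigl(E^{n+p}_{\sigma_p}|_{U_\sigma}\bigr).
\]
The inclusions $\eta_\sigma:E_{\sigma_p}|_{U_\sigma}\to L|_{U_\sigma}$ form a cochain $\eta$ of total degree $0$. For any graded $\cO$-module $P$, the map $f\mapsto f\cdot\eta$ is a bijection $\Hom^n(L,P)\to C^n(\cU,\Hom(E,P))$.

Let $D\phi=\delta\phi+\iota\cdot\phi-(-1)^{|\phi|}\phi\cdot a$. This is the differential of $\Hom^\bullet(\cE,\cT P)$ when $d_P=0$. Thus $D^2=0$, and $D(f\cdot\phi)=(-1)^{|f|}f\cdot D\phi$ for any graded map $f$. Define $d_L$ by $d_L\cdot\eta=-D\eta$. Then
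\[
d_L^2\cdot\eta=-d_L\cdot D\eta=D(d_L\cdot\eta)=0,
\]
so $d_L^2=0$. Put $\cL\cE=(L,d_L)$. By construction $\eta$ is closed, so $f\mapsto f\cdot\eta$ is an isomorphism of complexes $\Hom^\bullet(\cL\cE,P)\to\Hom^\bullet(\cE,\cT P)$ for every complex $P$. This gives the adjoint. Explicitly, for $\sigma\in K_p$,
\begin{equation}\label{eq:dL}
(-1)^pd_L\eta_\sigma=\sum_{l=0}^p(-1)^{l(p-l)}\eta_{\sigma[0,l]}\,a_{\sigma[l,p]}-\sum_{k=0}^{p-1}(-1)^k\eta_{d_k\sigma}.
\end{equation}

Fix a vertex $v$ and a point $x\in U_v$. We must show that $\eta_v:E_{v,x}\to L_x$ is a quasi-isomorphism. The stalk $L_x$ is a direct sum over $K(x)=\{\sigma:x\in U_\sigma\}$. Its increasing filtration by $p$ is bounded below and exhaustive, so the associated spectral sequence converges. By \eqref{eq:dL}, the first page is, up to signs, the chain complex of $K(x)$ with coefficients in the local system $w\mapsto H^*(E_{w,x})$. The transport along an edge $e$ is induced by $a_e$.

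Every boundary in $K(x)$ is filled by a simplex of $K(x)$. So by induction on $p$ we can choose maps $h:K(x)_p\to K(x)_{p+1}$ with
\[
d_0h\sigma=\sigma,\qquad d_{k+1}h\sigma=hd_k\sigma\quad(p\geq1),\qquad d_1hw=v\quad(w\in K(x)_0).
\]
The maps $a_{hw}$ trivialize the local system, because the triangle $he$ gives $a_{he_1}\simeq a_{he_0}a_e$. After this trivialization, $h$ contracts the augmented chain complex. Hence the second page is $H^*(E_{v,x})$, concentrated in $p=0$, and $\eta_v$ induces this identification.
\end{proof}

It follows that $\cL\cE$ is perfect when $\cE$ is. It also follows that a closed degree zero morphism $\cE\to\cT P$ is a weak equivalence if and only if its adjoint $\cL\cE\to P$ is a quasi-isomorphism. Such a weak equivalence, with $\cE$ perfect, is a \emph{twisted resolution} of $P$.

For a refinement $\rho:\cU'\to\cU$, with $\cU'$ a hypercover of $X'\subset X$, the adjoint of $\rho^*\eta$ is a natural quasi-isomorphism
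\begin{equation}\label{eq:refine}
\cL\rho^*\cE\to(\cL\cE)|_{X'}.
\end{equation}
These maps are compatible with composition of refinements. Therefore $\cL$ induces exact functors
\[
\cS:\Ho\Twp(X,\cU)\to\Dp(X),\qquad \cS:\Ho\Twp(X)\to\Dp(X).
\]

\begin{remark}
In the setting of \cite{Wei} this is Wei's functor, up to natural isomorphism. His functor $\cS_0$ takes weak equivalences to quasi-isomorphisms, and $P\to\cS_0\cT P$ is a quasi-isomorphism \cite[Sections 3.2 and 3.3]{Wei}. So $\cS_0\cE\to\cS_0\cT\cL\cE\leftarrow\cL\cE$ are natural quasi-isomorphisms.
\end{remark}

We shall need the effect of $\cS$ on morphisms. Let $\cE$ and $\cF$ be twisted perfect complexes. Choose a K-injective resolution $\cL\cF\to I$, and let $\psi:\cF\to\cT I$ be its adjoint. Then
\begin{equation}\label{eq:psi}
\psi\cdot(-):\Hom^\bullet(\cE,\cF)\to\Hom^\bullet(\cE,\cT I)=\Hom^\bullet(\cL\cE,I)
\end{equation}
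induces on $H^m$ the map $\cS:\Hom(\cE,\cF[m])\to\Hom_{D(X)}(\cS\cE,\cS\cF[m])$.

For example, let $\cE=\cF=\cT\cO$ on an open cover. By \eqref{eq:signs}, the source of \eqref{eq:psi} is the ordinary \v{C}ech complex of $\cO$. The map on cohomology is then the usual comparison map
\begin{equation}\label{eq:cech}
\check H^m(\cU,\cO)\to H^m(X,\cO).
\end{equation}

\subsection{Acyclic covers}\label{sec:acyclic}

Let $I$ be K-injective and write $\cT I=(I,b)$. Suppose we have strictly perfect complexes $(E_v,a^0_v)$ and $(F_v,c^0_v)$ on $U_v$, and quasi-isomorphisms $\psi^0_v:F_v\to I|_{U_v}$. For $\sigma\in K_k$ and open $W\subset U_\sigma$ put
\[
Z_\sigma(W)=\Cone\bigl(\Hom^\bullet_W(E_{\sigma_k},F_{\sigma_0})\to\Hom^\bullet_W(E_{\sigma_k},I)\bigr).
\]
On cohomology, the map in this formula is \eqref{eq:KD}. So Lemma \ref{lem:compare} gives:
\begin{itemize}
\item[$(*)$] Every cohomology class of $Z_\sigma(U_\sigma)$ vanishes on a neighborhood of any given point of $U_\sigma$. If $U_\sigma$ is acyclic, then $Z_\sigma(U_\sigma)$ is exact.
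\end{itemize}
Consider pairs $(u,w)\in C^{n+1}(\cU,\Hom(E,F))\oplus C^n(\cU,\Hom(E,I))$ of \v{C}ech degree $k$, with the differential
\[
\partial_0(u,w)=\bigl(-c^0\cdot u-(-1)^nu\cdot a^0,\ \ \psi^0\cdot u+b^0\cdot w-(-1)^nw\cdot a^0\bigr).
\]
By \eqref{eq:signs}, this complex is $\prod_{\sigma\in K_k}Z_\sigma(U_\sigma)$, up to a shift and signs. The next two lemmas locate all obstructions in it.

\begin{lemma}\label{lem:morph}
Let $(Z,\partial)$ be the cone of \eqref{eq:psi}, and let $z\in Z$ be a cocycle with $z^l=0$ for $l<k$. Then $\partial_0z^k=0$. If $z^k=\partial_0y$ with $y$ of \v{C}ech degree $k$, then $z-\partial y$ vanishes in \v{C}ech degrees $\le k$.
\end{lemma}

\begin{proof}
The operator $\partial-\partial_0$ raises the \v{C}ech degree.
\end{proof}

\begin{lemma}\label{lem:obj}
Take $F=E$, $c^0=a^0$ and $\psi^0=\phi^0$. Let $k\ge1$. Suppose that $a=a^0+\dots+a^{k-1}$ and $\phi=\phi^0+\dots+\phi^{k-1}$, of total degrees $1$ and $0$, are such that
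\[
R=\delta a+a\cdot a,\qquad T=\delta\phi+b\cdot\phi-\phi\cdot a
\]
vanish in \v{C}ech degrees $<k$. Then $\partial_0(R^k,T^k)=0$. If $(R^k,T^k)=\partial_0(u,w)$, then adding $a^k=u$ and $\phi^k=-w$ makes $R$ and $T$ vanish in \v{C}ech degrees $\le k$. For $k=1$, the resulting maps $a_e$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
The Leibniz rule and $\delta b+b\cdot b=0$ give
\[
\delta R+a\cdot R-R\cdot a=0,\qquad \delta T+b\cdot T+T\cdot a+\phi\cdot R=0.
\]
In \v{C}ech degree $k$ these identities say that $\partial_0(R^k,T^k)=0$. Adding $a^k=u$ and $\phi^k=-w$ changes $(R^k,T^k)$ by $-\partial_0(u,w)$ and does not affect lower degrees. Finally, $T^1=0$ says that $\phi_{e_0}a_e$ is homotopic to $\phi_{e_1}$ for every edge $e$.
\end{proof}

\begin{theorem}\label{thm:acyclic}
Let $\cU$ be a hypercover of a ringed space $X$ with all $U_\sigma$ acyclic. Then $\cS:\Ho\Twp(X,\cU)\to\Dp(X)$ is fully faithful. Its essential image consists of those $P$ such that, for every vertex $v$, the complex $P|_{U_v}$ is isomorphic in $D(U_v)$ to a strictly perfect complex.
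\end{theorem}

\begin{proof}
Let $z$ be a cocycle in the cone of \eqref{eq:psi}. By $(*)$ and Lemma \ref{lem:morph}, we find successively $y^k$ of \v{C}ech degree $k$ such that $z-\partial(y^0+\dots+y^k)$ vanishes in \v{C}ech degrees $\le k$. The cone is a product over \v{C}ech degrees, so $z=\partial(\sum_k y^k)$. Thus \eqref{eq:psi} is a quasi-isomorphism.

Objects of the image have the stated property by Proposition \ref{prop:adjoint}. Conversely, let $P$ have this property and let $I$ be a K-injective resolution of $P$. There are quasi-isomorphisms $\phi^0_v:E_v\to I|_{U_v}$ with $E_v$ strictly perfect. By $(*)$ and Lemma \ref{lem:obj} they extend to a solution of $R=T=0$. The $a_e$ are homotopy equivalences by Lemma \ref{lem:compare}(3). So $\phi:(E,a)\to\cT I$ is a twisted resolution, and $\cS(E,a)\cong P$.
\end{proof}

This already contains Wei's theorem for $\Dp(X)$. A p-good cover has acyclic intersections, and together with the perfect-equivalent condition it puts every perfect complex in the image.

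\subsection{Arbitrary covers and complexes of presheaves}

Let $\cR$ be a sieve. Let $X_\cR$ be the set $\cR$, topologized by declaring the subsieves and the empty subset to be open. Sheaves on $X_\cR$ are the same as presheaves on the poset $\cR$. In particular $\cO$ makes $X_\cR$ a ringed space.

The smallest neighborhood of a point $W\in X_\cR$ is $\sv W$. Sections over it are given by the exact functor $M\mapsto M(W)$. Hence $\sv W$ is acyclic, and every perfect complex on $X_\cR$ is isomorphic over $\sv W$ to a strictly perfect one. Strictly perfect complexes on $\sv W$ and on $W$ are the same thing, with the same morphisms. Indeed, a direct summand of a finite free presheaf is a sheaf.

Write $\widehat P$ for a complex of sheaves $P$ viewed as a complex of presheaves. A strictly perfect complex $E$ on $W$ is a bounded complex of projective presheaves on $\sv W$. So for $F$ strictly perfect and $I$ K-injective,
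\begin{equation}\label{eq:pre}
\begin{aligned}
\Hom_{D(\sv W)}(E,F[m])&=\Hom_{K(W)}(E,F[m]),\\
\Hom_{D(\sv W)}(E,\widehat I[m])&=\Hom_{D(W)}(E,I[m]).
\end{aligned}
\end{equation}
If $\cR$ is covering, sheafification $M\mapsto M^\sharp$ is an exact left adjoint of $P\mapsto\widehat P$. It is unchanged by restriction to a covering subsieve. Consequently
\begin{equation}\label{eq:sharp}
\Hom_{D(X_\cR)}(M,\widehat I[m])=\Hom_{D(X)}(M^\sharp,I[m]).
\end{equation}

\begin{proposition}\label{prop:presheaf}
Let $\cU$ be any open cover of a ringed space $X$, and let $\cR$ be the sieve it generates. There is an equivalence $\Ho\Twp(X,\cU)\simeq\Dp(X_\cR)$ under which $\cS$ becomes $M\mapsto M^\sharp$. These equivalences take refinement of covers to restriction of presheaves.
\end{proposition}

\begin{proof}
The sets $\sv{U_i}$ cover $X_\cR$, and their finite intersections are the acyclic sets $\sv{U_{i_0\dots i_p}}$. Twisted perfect complexes on this cover are the same as those on $\cU$. So Theorem \ref{thm:acyclic}, applied to $X_\cR$, gives the equivalence. Let $\widehat\cL$ be the functor of Proposition \ref{prop:adjoint} for $X_\cR$. Then
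\[
\Hom^\bullet((\widehat\cL\cE)^\sharp,P)=\Hom^\bullet(\widehat\cL\cE,\widehat P)=\Hom^\bullet(\cE,\cT P),
\]
so $(\widehat\cL\cE)^\sharp=\cL\cE$. The last assertion is \eqref{eq:refine} for $X_\cR$.
\end{proof}

We shall use one standard fact about the derived $\infty$-category $\cD$. Restriction gives an equivalence
\begin{equation}\label{eq:descent}
\cD(X_\cR)\simeq\varprojlim_{W\in\cR}\cD(\sv W).
\end{equation}
This is \cite[Remark 2.1.0.5 and Corollary 2.1.2.3]{SAG} for the $\infty$-topos of presheaves on $\cR$, whose final object is the colimit of the representable presheaves.

\subsection{A gluing theorem on paracompact spaces}

In this subsection $X$ is only a topological space. ``Space'' otherwise means $\infty$-groupoid, and limits, colimits and fibers are taken in the homotopical sense. Operations on presheaves are performed objectwise.

Let $\Phi$ be a presheaf of spaces on a covering sieve $\cR$. For a subsieve $\cR'$ put $\Gamma(\cR',\Phi)=\varprojlim_{W\in\cR'}\Phi(W)$. Points of this space are \emph{sections} over $\cR'$. For a nonempty finite tuple $\bx$ put
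\[
\Phi_\bx=\varinjlim_{W\in\cN(\bx)\cap\cR}\Phi(W).
\]

\begin{definition}
We call $\Phi$ \emph{null} if $\Phi(\emptyset)$ and all $\Phi_\bx$ are contractible. Let $\cQ_n$ be the sieve of those $V\in\cR$ such that $\Phi(W)$ is $n$-truncated for all $W\subset V$. We call $\Phi$ \emph{locally truncated} if $\bigcup_n\cQ_n$ is covering.
\end{definition}

\begin{theorem}\label{thm:gluing}
On a paracompact space, every null and locally truncated presheaf of spaces has a section over some covering sieve.
\end{theorem}

We begin with some formal observations. Filtered colimits of spaces commute with finite limits and with truncations. So null presheaves are closed under truncations and filtered colimits, and the fiber of a map of null presheaves over a section is null. A section of such a fiber is a lift of the given section.

For two subsieves, the union is the pushout over the intersection, as presheaves of spaces. Therefore
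\[
\Gamma(\cR_1\cup\cR_2,\Phi)\simeq\Gamma(\cR_1,\Phi)\times_{\Gamma(\cR_1\cap\cR_2,\Phi)}\Gamma(\cR_2,\Phi).
\]
This has two consequences.
\begin{itemize}
\item[(A)] If $\Phi(W)$ is contractible for every $W\in\cR_2$, then every section over $\cR_1$ extends to $\cR_1\cup\cR_2$.
\item[(B)] If $\cR_1$ is generated by finitely many open sets, then $\Gamma(\cR_1,-)$ commutes with filtered colimits. This follows by induction on the number of generators, since $\Gamma(\sv W,\Phi)=\Phi(W)$.
\end{itemize}

\begin{lemma}\label{lem:gluing}
Theorem \ref{thm:gluing} holds if all values of $\Phi$ are $n$-truncated, for a fixed $n\geq-1$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=-1$ the values are empty or contractible. The sets $W$ with $\Phi(W)\neq\emptyset$ form a sieve, which is covering because the stalks are nonempty. There is a section over it.

Let $n\geq0$. By induction $\tau_{\le n-1}\Phi$ has a section over a covering sieve. Replace $\cR$ by this sieve and $\Phi$ by the fiber over this section. Then all values of $\Phi$ are $(n-1)$-connected, which for $n=0$ means nonempty.

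\emph{Step 1: auxiliary presheaves.} For an open set $V$, factor the restriction map as
\[
\Phi(W)\to\Phi^V(W)\to\Phi(V\cap W),
\]
where the first map has $(n-1)$-connected fibers and the second has $(n-1)$-truncated fibers. This factorization is functorial in $V$ and $W$ \cite[Example 5.2.8.16]{HTT}, and both classes of maps are closed under filtered colimits. The presheaf $\Phi^V$ has four properties.
\begin{itemize}
\item[(i)] Its values are $n$-truncated.
\item[(ii)] If $W\subset V$, then $\Phi(W)\to\Phi^V(W)$ is an equivalence.
\item[(iii)] If $W\cap V=\emptyset$, then $\Phi^V(W)=\tau_{\le n-1}\Phi(W)$ is contractible.
\item[(iv)] It is null.
\end{itemize}
The first three are immediate. For (iv), the map from the contractible space $\Phi_\bx$ to $\Phi^V_\bx$ has $(n-1)$-connected fibers. So $\Phi^V_\bx$ is $n$-connected, and by (i) it is contractible.

\emph{Step 2: every point $z$ has an open neighborhood $V$ such that $\Phi^V$ has a section over a covering sieve.} Letting $V$ run over the open neighborhoods of $z$, put
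\[
G=\varinjlim_V\Phi^V,\qquad H=\varinjlim_V\Phi(V\cap-).
\]
The presheaf $G$ is null by (iv). The presheaf $H$ is null because $H_\bx=\Phi_{(z,x_0,\dots,x_p)}$. For $z\in V\in\cR$, any point of $\Phi(V)$ gives a section of $H$ over all of $\cR$. The fiber of $G\to H$ over this section is null and $(n-1)$-truncated. By induction, $G$ has a section $g$ over a covering sieve.

By paracompactness we may assume that this sieve is generated by a locally finite cover. Choose a neighborhood $V_0$ of $z$ meeting only finitely many members of the cover. Let $\cR_1$ be generated by these members, and $\cR_2$ by the others and the empty set. By (B), $g|_{\cR_1}$ comes from a section of $\Phi^V$ for some $V\subset V_0$. By (iii) and (A), this section extends to the covering sieve $\cR_1\cup\cR_2$.

\emph{Step 3: assembling the sections.} For $V'\subset V$ there is a map $\Phi^V\to\Phi^{V'}$. So Step 2 and paracompactness give a locally finite cover $\{V_\alpha\}$ and sections $s_\alpha$ of $\Phi^{V_\alpha}$ over covering sieves $\cR_\alpha\subset\cR$. By (iii) and (A), we may assume that $\cR_\alpha$ contains every member of $\cR$ disjoint from $V_\alpha$.

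Let $\cR'$ consist of those $W\in\bigcap_\alpha\cR_\alpha$ that lie in some $V_\alpha$. This sieve is covering, since a small neighborhood of a point meets only finitely many $V_\alpha$ and lies automatically in all the other $\cR_\alpha$. The $s_\alpha$ form a section $s$ over $\cR'$ of
\[
\Psi=\prod_\alpha\Phi^{V_\alpha}.
\]
The presheaf $\Psi$ is $n$-truncated. It is also null: by (iii), on a small neighborhood of $x_0$ the product reduces to a fixed finite set of factors, and (iv) applies.

For $W\in\cR'$, the map $\Phi(W)\to\Psi(W)$ has a left inverse by (ii). It is therefore injective on $\pi_0$ and on all homotopy groups. Since both spaces are $n$-truncated, its fibers are $(n-1)$-truncated. So the fiber of $\Phi\to\Psi$ over $s$ is null and $(n-1)$-truncated. By induction it has a section over a covering sieve, and hence so does $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
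We construct covering sieves $\cR_{-1}\supset\cR_0\supset\cdots$ and sections $s_n$ of $\tau_{\le n}\Phi$ over $\cR_n$, such that $s_{n+1}$ lifts the restriction of $s_n$ and
\[
\cR_{n+1}\supset\cR_n\cap\cQ_n.
\]
Lemma \ref{lem:gluing} gives $s_{-1}$. Given $s_n$, the fiber of $\tau_{\le n+1}\Phi\to\tau_{\le n}\Phi$ over $s_n$ is null and $(n+1)$-truncated. By the lemma it has a section over a covering subsieve of $\cR_n$. Its values on $\cR_n\cap\cQ_n$ are contractible, so by (A) we may enlarge this subsieve to contain $\cR_n\cap\cQ_n$. This gives $\cR_{n+1}$ and $s_{n+1}$.

The $\cQ_n$ increase, so $\cR_\infty=\bigcap_n\cR_n$ contains every $\cR_n\cap\cQ_n$. As $\Phi$ is locally truncated, $\cR_\infty$ is covering. Over it, the $s_n$ define a section of $\varprojlim_n\tau_{\le n}\Phi=\Phi$.
\end{proof}

\subsection{The essential surjectivity of $\cS$}

\begin{proposition}\label{prop:ess}
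Let $X$ be paracompact with acyclic diagonals, and let $P\in\Dp(X)$. There are a covering sieve $\cR$ and an $M\in\Dp(X_\cR)$ with $M^\sharp\cong P$. Hence $\cS:\Ho\Twp(X)\to\Dp(X)$ is essentially surjective.
\end{proposition}

\begin{proof}
Let $I$ be a K-injective resolution of $P$. For an open set $W$, let $\Phi(W)$ be the space of pairs $(M,\phi)$, where $M\in\cD(\sv W)$ is perfect and $\phi:M\to\widehat I$ is a morphism whose adjoint $M^\sharp\to I|_W$ is a quasi-isomorphism. This is a union of components of the maximal $\infty$-groupoid in $\cD(\sv W)_{/\widehat I}$. It is a presheaf in $W$, and $\Phi(\emptyset)$ is contractible. Each point of $\Phi(W)$ is represented by a quasi-isomorphism $\phi:E\to I|_W$ with $E$ strictly perfect.

We show that $\Phi$ is null. The space $\Phi_\bx$ is nonempty because $P$ is perfect near $x_0$. Take two of its points, represented by $(E,\phi)$ and $(E',\phi')$ on some $W\in\cN(\bx)$. The space of paths between them in $\Phi(W)$ is a union of components of the fiber over $\phi$ of
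\begin{equation}\label{eq:paths}
\phi'\circ(-):\Map_{\cD(\sv W)}(E,E')\to\Map_{\cD(\sv W)}(E,\widehat I).
\end{equation}
The relevant components are those consisting of equivalences $E\to E'$. By \eqref{eq:pre}, the map \eqref{eq:paths} induces \eqref{eq:KD} on homotopy groups. By Lemma \ref{lem:compare}(2), its fiber becomes contractible in the limit over $\cN(\bx)$. By Lemma \ref{lem:compare}(3), applied to $\phi'^{-1}\phi$, the path space becomes nonempty. So all path spaces of $\Phi_\bx$ are contractible, and $\Phi$ is null.

The presheaf $\Phi$ need not be locally truncated, since $E$ may have any length. To remedy this, apply Lemma \ref{lem:gluing} to get a section $s$ of $\pi_0\Phi$ over a covering sieve. Let $\Phi'$ be the fiber over $s$, which is null. For $V$ in this sieve, choose $(E,\phi)$ in the component $s(V)$. For $W\subset V$, the space $\Phi'(W)$ is the component of $(E,\phi)|_W$. By \eqref{eq:paths} and Lemma \ref{lem:compare}(1), it is $n$-truncated for some $n$ depending only on $E$. Thus $\Phi'$ is locally truncated.

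Theorem \ref{thm:gluing} now gives a section of $\Phi$ over a covering sieve $\cR$. By \eqref{eq:descent}, this section is a perfect complex $M$ on $X_\cR$ with a morphism $M\to\widehat I$. The adjoint $M^\sharp\to I$ is a quasi-isomorphism on each member of $\cR$, hence on $X$. The last assertion follows from Proposition \ref{prop:presheaf}.
\end{proof}

\subsection{The full faithfulness of $\cS$}

\begin{proposition}\label{prop:ff}
If $X$ is paracompact with acyclic diagonals, then $\cS:\Ho\Twp(X)\to\Dp(X)$ is fully faithful.
\end{proposition}

\begin{proof}
Let $\cR$ be a covering sieve and $M,N\in\Dp(X_\cR)$. By Proposition \ref{prop:presheaf}, we must show that
\[
\varinjlim_{\cR'}\Hom_{D(X_{\cR'})}(M,N)\to\Hom_{D(X)}(M^\sharp,N^\sharp)
\]
is bijective, where $\cR'$ runs over the covering subsieves of $\cR$. Choose a K-injective resolution $N^\sharp\to I$, and let $C$ be the cone of the adjoint map $N\to\widehat I$. By \eqref{eq:sharp} and the long exact sequence, it suffices to show that any morphism $\xi:M\to C[m]$ over a covering sieve $\cR'$ vanishes on a smaller covering sieve.

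For $W\in\cR'$ put $A(W)=\Map_{\cD(\sv W)}(M,C[m])$. This is a loop space, so all its components have the same homotopy type. For $V\in\cR'$, represent $M$ and $N$ on $\sv V$ by strictly perfect complexes $E$ and $F$. By \eqref{eq:pre}, for $W\subset V$ the homotopy groups of $A(W)$ fit into a long exact sequence with the maps \eqref{eq:KD}. Parts (1) and (2) of Lemma \ref{lem:compare} show that $A$ is locally truncated and null.

The presheaf of paths in $A$ from $\xi$ to $0$ is then also locally truncated and null. By Theorem \ref{thm:gluing} it has a section over a covering sieve. By \eqref{eq:descent}, this section is a null-homotopy of $\xi$ over that sieve.
\end{proof}

Propositions \ref{prop:ess} and \ref{prop:ff} together prove the main theorem.

\begin{theorem}[dg-enhancement]\label{thm:main}
Let $X$ be a paracompact ringed space with acyclic diagonals. Then $\cS:\Ho\Twp(X)\to\Dp(X)$ is an equivalence of triangulated categories. In particular, $\Twp(X)$ is a dg-enhancement of $\Dp(X)$ for every paracompact Hausdorff ringed space.
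\end{theorem}

\begin{example}\label{ex:torus}
Theorem \ref{thm:main} applies to the infinite torus $X=(S^1)^{\mathbb N}$ with $\cO=\mathbb Z$. Every nonempty open set $U$ contains a coordinate circle. The class in $H^1(X,\mathbb Z)$ pulled back from that coordinate is nonzero on $U$. So no nonempty open set is acyclic, let alone p-good. Moreover, classes in the image of \eqref{eq:cech} with $m=1$ vanish on every member of $\cU$. Hence $\cS$ is not full on $\Ho\Twp(X,\cU)$ for any single cover $\cU$, and the limit is needed.
\end{example}

\subsection{The necessity of the hypotheses}

\begin{theorem}\label{thm:converse}
Let $X$ be a ringed space in which every finite subset has arbitrarily small paracompact open neighborhoods. The following are equivalent.
\begin{enumerate}
\item $X$ has acyclic diagonals.
\item $\cS:\Ho\Twp(Y)\to\Dp(Y)$ is an equivalence for every paracompact open $Y\subset X$.
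\item This functor is full for every paracompact open $Y\subset X$.
\end{enumerate}
\end{theorem}

The assumption on $X$ holds whenever $X$ has a basis of quasi-compact open sets.

\begin{proof}
Condition (1) passes to open subsets, so it implies (2) by Theorem \ref{thm:main}. Clearly (2) implies (3).

Assume (3). We verify Definition \ref{def:diag} for $\bx=(x_0,\dots,x_p)$ by induction on $p$. The case $p=0$ always holds. For open neighborhoods $V_k$ of $x_k$, put $V=V_0\cup\dots\cup V_p$ and consider the spectral sequence
\[
E_1^{r,q}=\bigoplus_{k_0<\dots<k_r}H^q(V_{k_0}\cap\dots\cap V_{k_r},\cO)\ \Longrightarrow\ H^{r+q}(V,\cO).
\]
Pass to the direct limit over the $V_k$. By induction, $E_1^{r,q}=0$ for $q\geq1$ and $r\ne p$. So for $q\ge1$ the group $E_1^{p,q}=\varinjlim_{W\in\cN(\bx)}H^q(W,\cO)$ survives, and it is a subquotient of $\varinjlim H^{p+q}(V,\cO)$. We show that the latter vanishes.

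Let $\xi\in H^{p+q}(V,\cO)$. Choose a paracompact open $Y\subset V$ containing all $x_k$. By (3) and \eqref{eq:cech}, $\xi|_Y$ comes from the \v{C}ech cohomology of a covering sieve of $Y$. Choose members $V_k'$ of this sieve with $x_k\in V_k'\subset V_k$. The restriction of $\xi$ to $\bigcup V'_k$ then comes from the \v{C}ech cohomology of a cover with $p+1$ members. This is zero in degree $p+q>p$.
\end{proof}

\begin{caution}
For general ringed spaces one must pass to open subsets in Theorem \ref{thm:converse}. Adjoin to any ringed space a point whose only neighborhood is the whole space. Then $\cS$ is an equivalence on the enlarged space by Theorem \ref{thm:acyclic} and Proposition \ref{prop:presheaf}, whatever the original diagonals were.
\end{caution}

\begin{example}\label{ex:schroer}
Schr\"oer \cite{Sch} constructs a non-paracompact Hausdorff space $X$ with an abelian sheaf $\mathcal A$ for which $\check H^2(X,\mathcal A)\to H^2(X,\mathcal A)$ is not surjective. Let $\cO=\mathbb Z\oplus\mathcal A$ with $\mathcal A^2=0$. Then $X$ has acyclic diagonals, but $\cS$ is not full, by \eqref{eq:cech}. So Theorem \ref{thm:main} fails without paracompactness.
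\end{example}

\section{APPLICATIONS TO SCHEMES}\label{sec:schemes}

We use two results on schemes. On an affine scheme, every perfect complex is isomorphic in the derived category to a strictly perfect one \cite[Proposition 2.3.1]{TTr}. On a quasi-compact quasi-separated scheme, every closed subset with quasi-compact complement is the support of the cohomology of a perfect complex \cite[Lemma 3.4]{Tho}.

\begin{theorem}\label{thm:schemes}
For a quasi-compact quasi-separated scheme $X$ the following are equivalent.
\begin{enumerate}
\item The diagonal $X\to X\times_{\mathbb Z}X$ is affine.
\item $X$ has acyclic diagonals.
\item $\cS:\Ho\Twp(X)\to\Dp(X)$ is an equivalence.
\item $\cS:\Ho\Twp(X,\cU)\to\Dp(X)$ is an equivalence for every affine open cover $\cU$.
\item Every perfect complex is isomorphic to $\cS\cE$ for a twisted perfect complex $\cE$ on some open cover.
\end{enumerate}
\end{theorem}

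\begin{proof}
Under (1), finite intersections of affine open sets are affine, hence acyclic. This gives (2), and it gives (4) by Theorem \ref{thm:acyclic}. Theorem \ref{thm:main} shows that (2) implies (3). Each of (3) and (4) implies (5).

Assume (5) and let $x,y\in X$. We shall find affine open sets $A\ni x$ and $B\ni y$ with $A\cap B$ affine. The products $A\times B$ then cover $X\times X$, which proves (1).

Choose an affine open $U\ni x$ and a perfect complex $P$ with support $X\setminus U$. By (5) and \eqref{eq:refine}, $P\cong\cS(E,a)$ for a twisted perfect complex on a covering sieve. Choose affine members $A$ and $B$ of the sieve with $x\in A\subset U$ and $y\in B$. The complex $E_A$ is exact, so it is contractible by Lemma \ref{lem:compare}(3). Since $a_{AB}$ is a homotopy equivalence, $E_B$ is contractible on $A\cap B$.

Put $\Lambda=\Gamma(A\cap B,\cO)$. Let $\gamma:A\cap B\to\Spec\Lambda$ be the canonical map, and let
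\[
f:\Spec\Lambda\to A,\qquad g:\Spec\Lambda\to B
\]
be given by restriction of functions. The complex $N=\Gamma(B,E_B)$ is a bounded complex of finitely generated projective modules, and
\[
N\otimes_{\cO(B)}\Lambda=\Gamma(A\cap B,E_B)
\]
is contractible. So $N\otimes\kappa(t)$ is exact for every point $t$ in the image of $g$. By Nakayama's lemma, such a $t$ lies outside the support of $P$. Hence $g$ maps into $B\cap U$.

Regard $f$ and $g$ as maps to $U$. Both $f\gamma$ and $g\gamma$ are the inclusion $A\cap B\to U$. A map to an affine scheme is determined by its effect on global functions, and $\gamma$ is an isomorphism on global functions. Therefore $f=g$, and we obtain $r:\Spec\Lambda\to A\cap B$ with $r\gamma=\mathrm{id}$. Then $\gamma r\gamma=\gamma$, and the same argument gives $\gamma r=\mathrm{id}$. So $A\cap B\cong\Spec\Lambda$.
\end{proof}

\begin{example}
The affine plane with doubled origin does not have affine diagonal. The proof shows that the skyscraper sheaf at one origin, although perfect, has no twisted resolution on any open cover. The last example of \cite[Section 3.4]{Wei}, in the arXiv version, asserts the enhancement for all Noetherian schemes with an affine cover. That assertion therefore needs the extra assumption of an affine diagonal.
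\end{example}

\begin{example}
Quasi-separatedness cannot be dropped from Theorem \ref{thm:schemes}. Glue two copies of $\Spec k[t_1,t_2,\dots]$ along the complement $W$ of the origin. Since $W$ is not quasi-compact, the diagonal is not affine. Now $W$ is the increasing union of the sets $W_n=D(t_1)\cup\dots\cup D(t_n)$. For $n\geq2$ we have $H^0(W_n,\cO)=k[t_1,t_2,\dots]$, and $H^q(W_n,\cO)=0$ for $0<q<n-1$. The Milnor exact sequence shows that $W$ is acyclic. By Theorem \ref{thm:acyclic}, twisted perfect complexes on the two charts enhance $\Dp(X)$.
\end{example}

\section{FURTHER TOPICS: ARBITRARY RINGED SPACES}\label{sec:hyper}

Both kinds of counterexample above are removed by using hypercovers. For schemes a single hypercover suffices.

\begin{corollary}
Every scheme $X$ has a hypercover $\cU$ by affine open sets. For any such $\cU$, the dg-category $\Twp(X,\cU)$ enhances $\Dp(X)$.
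\end{corollary}

\begin{proof}
Construct $K_p$ by induction on $p$, covering $U_\beta$ by affine open sets for every $p$-boundary $\beta$. Then apply Theorem \ref{thm:acyclic}.
\end{proof}

In general we need a directed system of hypercovers.

\begin{definition}
A hypercover is \emph{pointed} if, for every $p$, the set $K_p$ consists of all pairs $(\beta,x)$ with $\beta$ a $p$-boundary and $x\in U_\beta$, and
\[
\partial(\beta,x)=\beta,\qquad x\in U_{(\beta,x)}.
\]
We call $x$ the marked point of the simplex $(\beta,x)$. Write $\cU'\le\cU$ if $K'\subset K$ and $U'_\sigma\subset U_\sigma$ for all $\sigma\in K'$.
\end{definition}

A pointed hypercover is built dimension by dimension, by choosing a neighborhood of each marked point inside $U_\beta$. Any two have a common lower bound, defined inductively by intersecting the two neighborhoods. So we may put
\[
\Twp^h(X)=\varinjlim_{\cU\text{ pointed}}\Twp(X,\cU).
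\]
By \eqref{eq:refine}, $\cS$ is defined on its homotopy category.

\begin{theorem}\label{thm:hyper}
For every ringed space $X$, the functor $\cS:\Ho\Twp^h(X)\to\Dp(X)$ is an equivalence of triangulated categories.
\end{theorem}

\begin{proof}
Let $\cU$ be pointed, and choose a smaller neighborhood $U'_\sigma$ of the marked point of each $k$-simplex $\sigma$. This defines a pointed hypercover $\cU'\le\cU$: change nothing below dimension $k$, and put $U'_\sigma=U_\sigma\cap U'_{\partial\sigma}$ above dimension $k$. We call this a \emph{shrinking in dimension $k$}.

Suppose we shrink successively in dimensions $0,1,2,\dots$. Each dimension is affected only finitely often, so the process converges to a pointed hypercover $\cU^\infty$ below all its stages. By $(*)$, any $\partial_0$-cocycle of \v{C}ech degree $k$ becomes a $\partial_0$-coboundary after a shrinking in dimension $k$.

For full faithfulness, let $z$ be a cocycle in the cone of \eqref{eq:psi} over a pointed hypercover. Apply Lemma \ref{lem:morph} for $k=0,1,2,\dots$, shrinking in dimension $k$ at the $k$th step. We obtain $y^k$ with $z=\partial(\sum_ky^k)$ on $\cU^\infty$. Hence \eqref{eq:psi} becomes a quasi-isomorphism in the direct limit. By \eqref{eq:refine}, its target computes $\Hom_{D(X)}(\cS\cE,\cS\cF[m])$ at every stage. So $\cS$ is fully faithful.

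For essential surjectivity, let $I$ be a K-injective resolution of a perfect complex. For each point $x$ choose a neighborhood $U_x$ and a quasi-isomorphism $\phi^0_x:E_x\to I|_{U_x}$ with $E_x$ strictly perfect. Extend the $U_x$ to a pointed hypercover. Apply Lemma \ref{lem:obj} for $k=1,2,\dots$, shrinking in dimension $k$ at the $k$th step. At the first step, shrink further so that each $a_e$ is a homotopy equivalence, using Lemma \ref{lem:compare}(3). On $\cU^\infty$ we obtain a twisted resolution $(E,a)\to\cT I$, so $\cS(E,a)\cong I$.
\end{proof}

\end{document}
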